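\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Cv}{\mathbb{C}_v}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ok}{\overline{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Linear relations among $v$-adic Carlitz multiple polylogarithms]
{A short proof of the linear independence theorem for $v$-adic Carlitz multiple polylogarithms}
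\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a finite place of $k=\Fq(\theta)$. We give a short, self-contained proof that every $\ok$-linear relation among $v$-adic Carlitz multiple polylogarithms at algebraic points is a combination of $k$-linear relations, each in a single weight. This theorem is due to Chen when $v$ has degree one, and to Adam--Estienne and Tsui in general. In place of the transcendence machinery of the earlier proofs, we use the finiteness argument behind Christol's theorem and one dimension count over $\Fq$. The same argument proves the Anderson--Brownawell--Papanikolas criterion at every place.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
By Baker's theorem, logarithms of algebraic numbers satisfy no linear relations over $\overline{\mathbb{Q}}$ beyond those generated by the relations over $\mathbb{Q}$. Much less is known about multiple polylogarithms. Even for multiple zeta values, Goncharov's conjecture \cite{Gon97} that the weight defines a grading is open.

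Over function fields such questions can be answered. Let $q$ be a power of a prime $p$, put $A:=\Fq[\theta]$ and $k:=\Fq(\theta)$, and fix an algebraic closure $\ok$ of $k$. Put $L_i:=\prod_{j=1}^i(\theta-\theta^{q^j})$ for $i\geq0$. To an index $\fs=(s_1,\dots,s_r)\in\mathbb{Z}_{>0}^r$, of weight $\wt(\fs):=s_1+\cdots+s_r$, Chang \cite{Cha14} attached the \emph{Carlitz multiple polylogarithm} (CMPL)
\begin{equation}\label{Eq:CMPL}
 \Li_\fs(z_1,\dots,z_r):=\sum_{i_1>\cdots>i_r\geq0}
 \frac{z_1^{q^{i_1}}\cdots z_r^{q^{i_r}}}{L_{i_1}^{s_1}\cdots L_{i_r}^{s_r}}.
\end{equation}
He proved that the $\infty$-adic values of CMPLs at algebraic points generate a $\ok$-algebra which is graded by weight and defined over $k$ \cite[Thm.~5.4.3]{Cha14}, and he obtained the same result for Thakur's multiple zeta values \cite[Thm.~2.2.1]{Cha14}. His main tool was the linear independence criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}, known as the ABP criterion. The purpose of this article is to prove the $v$-adic counterpart of Chang's theorem by an elementary argument.

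\subsection{The main result}
Let $v$ be a finite place of $k$, with residue field of order $q_v$. Let $k_v$ be the completion of $k$ at $v$, let $\Cv$ be a completed algebraic closure of $k_v$, and fix an embedding $\ok\subset\Cv$. We write $|\cdot|$ for the absolute value on $\Cv$ that takes the value $q_v^{-1}$ on a uniformizer of $k_v$. The series \eqref{Eq:CMPL} converges in $\Cv$ at every point
\begin{equation}\label{Eq:Domain}
 \bu=(u_1,\dots,u_r)\in(\ok^\times)^r\quad\text{with}\quad
 |u_1|<1\ \text{ and }\ |u_2|,\dots,|u_r|\leq1,
\end{equation}
and its sum is denoted by $\Li_\fs(\bu)_v$. Let $\cL_{v,w}$ and $\overline{\cL}_{v,w}$ be the spans, over $k$ and over $\ok$, of these values with $\wt(\fs)=w$. Put $\cL_v:=k+\sum_{w\geq1}\cL_{v,w}$, and let $\overline{\cL}_v$ be the $\ok$-algebra generated by $\cL_v$.

\begin{theorem}\label{Thm:CMPL}
For every finite place $v$ of $k$:
\begin{enumerate}
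\item $\overline{\cL}_v=\ok\oplus\bigoplus_{w\geq1}\overline{\cL}_{v,w}$, and this decomposition makes $\overline{\cL}_v$ a graded $\ok$-algebra;
\item the natural map $\ok\otimes_k\cL_v\to\overline{\cL}_v$ is bijective.
\end{enumerate}
\end{theorem}

The theorem applies to the $v$-adic multiple zeta values $\zeta_A(\fs)_v$ of Chang and Mishiba \cite[Def.~6.1.1]{CM21}. Define $\cZ_{v,w}$, $\overline{\cZ}_{v,w}$, $\cZ_v$ and $\overline{\cZ}_v$ as above, with these values in place of the $\Li_\fs(\bu)_v$. One obtains the following analogue of a conjecture of Furusho and Yamashita \cite[Conj.~5]{Yam10}.

\begin{theorem}\label{Thm:MZV}
For every finite place $v$ of $k$, the algebra $\overline{\cZ}_v=\ok\oplus\bigoplus_{w\geq1}\overline{\cZ}_{v,w}$ is graded by weight, and the natural map $\ok\otimes_k\cZ_v\to\overline{\cZ}_v$ is bijective.
\end{theorem}

Since the summands of positive weight meet $\ok$ only in $0$, we also have:

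\begin{corollary}
Every nonzero value $\Li_\fs(\bu)_v$ or $\zeta_A(\fs)_v$ is transcendental over $k$.
\end{corollary}

These statements are known, and our contribution is the proof. Chen \cite[Thms.~1.2.2, 1.2.4]{Che23b} established them for $v$ of degree one by proving a $v$-adic ABP criterion. Tsui \cite{Tsu26} treated all finite places by applying Chen's criterion to the trace coordinates of a two-variable deformation. According to \cite[Rem.~1.5]{Tsu26}, Adam and Estienne \cite{AE26} obtained the general case independently and slightly earlier, by Mahler's method. We know their preprint only through that remark.

\subsection{Strategy and organization}
The proof in \cite{Che23b} has three parts. The criterion is proved as in \cite{ABP04}, from a Riemann--Roch count, two Siegel lemmas, a Liouville inequality and the Schwarz--Jensen formula. The CMPLs are then deformed into entire functions, which is where the degree of $v$ matters. Finally, two lemmas separate the weights and descend from $\ok$ to $k$.

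Our proof needs no heights, no entire functions and no earlier transcendence result, and it treats all finite places alike. Beyond basic field theory, it uses only Gauss's lemma, the equivalence of norms on a finite-dimensional space over a complete field, and the Moore determinant.

As in \cite{ABP04}, a relation among the values of certain series at $t=\theta$ gives a relation at each point $\theta_n:=\theta^{1/q^n}$. We use a single one of these points, and exploit the fact that it has degree $q^n$ over every finite separable extension of $k_v$. After a reduction to separable data, there are three observations.
\begin{enumerate}
\item[(a)] The coefficients of the $n$-th relation are the values at $\theta_n$ of polynomials of degree about $q^n$, whose own coefficients lie in a finite set independent of $n$.
\item[(b)] A polynomial of degree less than $q^n$ is small at $\theta_n$ only if its Gauss norm is small.
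\item[(c)] The Gauss norm takes finitely many values on a finite-dimensional $\Fq(t)$-vector space.
\end{enumerate}
A dimension count lowers the degree in (a) a little below $q^n$. The corresponding combination of our series is then small by (b), and so it vanishes by (c).

The proof of (a) adapts the argument with Cartier operators that underlies Christol's theorem \cite{Chr79,CKMR80}. That theorem was applied to the Carlitz period and to Carlitz zeta values by Allouche \cite{All90} and Berth\'e \cite{Ber93}. Our deformation series are those of Papanikolas \cite{Pap08} and Chang \cite{Cha14} without the factor that makes them entire, and similar rational partial sums appear in \cite{Mat26}. The idea of isolating the top weight at the points $t=\theta^{q^N}$ is Chang's \cite{Cha14}.

In Section 2 we turn (a)--(c) into a lifting criterion. Theorem~\ref{Thm:CMPL} is proved in \S\ref{Sec:CMPL}. The last two subsections contain the applications to multiple zeta values and to the ABP criterion.

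\section{Preliminaries}

\subsection{Notation and the setup}
In this section $v$ may be any place of $k$, including $\infty$, and the normalization of $|\cdot|$ is irrelevant.
\begin{itemize}
\setlength{\leftskip}{0.6cm}
\item[$\theta_n$] $:=\theta^{1/q^n}$, for $n\geq0$.
\item[$\|\cdot\|$] $:=$ the Gauss norm, that is, the absolute value on $\Cv(t)$ given on polynomials by $\|\sum a_it^i\|=\max|a_i|$.
\item[$\HH$] $:=$ the completion of the field $\Cv(t)$ for $\|\cdot\|$.
\item[$g^{(n)}$] $:=$ the result of raising the coefficients of $g\in\Cv(t)$ to the power $q^n$, for $n\in\mathbb{Z}$.
\item[{$V[t]^\ell$}] $:=$ the set of row vectors of $\ell$ polynomials with coefficients in $V$, for an $\Fq$-subspace $V\subset\Cv$.
\end{itemize}
Twists of matrices are taken entrywise. The norm or degree of a matrix is the maximum over its entries. Since $\|g^{(n)}\|=\|g\|^{q^n}$, twisting extends to an automorphism of $\HH$. If $g\in\Cv(t)$ has no pole at $\theta_n$, then
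\begin{equation}\label{Eq:Twist}
 g^{(n)}(\theta)=g(\theta_n)^{q^n}.
\end{equation}

\subsection{A lifting criterion}

\begin{definition}
Let $E\subset\Cv$ be a finite extension of $k_v$. A series $\psi=\sum_{i\geq0}g_i$ with terms $g_i\in\Mat_{\ell\times1}(E(t))$ is \emph{admissible} (over $E$) if no $g_i$ has a pole at any $\theta_n$, and
\[
 \|g_i\|\to0\quad\text{and}\quad\sup_{n\geq0}|g_i(\theta_n)|\to0\qquad\text{as }i\to\infty.
\]
\end{definition}

We also write $\psi$ for the sum of the series in $\Mat_{\ell\times1}(\HH)$. Twists and values of $\psi$ are always computed term by term. Thus $\psi^{(n)}$ is admissible for $n\geq0$, the entries of $\psi$ satisfy \eqref{Eq:Twist}, and $\psi^{(n)}(\theta)$ has entries in $E$.

Given $M\in\Mat_\ell(\ok[t])$ and $\rho\in\Mat_{1\times\ell}(\ok)$, we put
\begin{equation}\label{Eq:Rho}
 \rho_0:=\rho,\qquad\rho_{n+1}:=\rho_nM^{(n)}(\theta).
\end{equation}

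\begin{theorem}\label{Thm:Lift}
Let $\psi$ be admissible, and suppose that $\rho_n\psi^{(n)}(\theta)=0$ for all $n\geq0$. Then for every sufficiently large $n$ there is $P\in\ok[t]^\ell$ such that $P\psi=0$ in $\HH$ and $P^{(n)}(\theta)=\rho_n$.
\end{theorem}

\subsection{Some lemmas}
The first lemma is observation (a).

\begin{lemma}\label{Lem:Finite}
Suppose that $\rho$ and $M$ are defined over a finite separable extension $K$ of $k$, and let $e\geq0$ be a bound for $\deg M$. There is a finite $\Fq$-subspace $V\subset K$ such that for every $n\geq0$ some $P_n\in V[t]^\ell$ satisfies
\[
 \deg P_n<q^n+en\qquad\text{and}\qquad P_n^{(n)}(\theta)\in k^\times\rho_n.
\]
\end{lemma}

\begin{proof}
Let $(\omega_j)$ be a basis of $K$ over $k$. By separability, $(\omega_j^q)$ is also a basis. Write $A_{\leq d}$ for the set of elements of $A$ of degree at most $d$. Multiplying $\rho$ and $M$ by nonzero elements of $A$ changes each $\rho_n$ by a factor in $k^\times$. After clearing denominators in this way, we can choose $d$ such that the entries of $\rho$ lie in
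\[
 V:=\sum_jA_{\leq d}\,\omega_j,
\]
and such that $m\omega_i\in\sum_jA_{\leq d}\,\omega_j^q$ for every $i$ and every coefficient $m$ of an entry of $M$. Since $2d\leq qd$, each element of $A_{\leq2d}$ has the form $\sum_{i=0}^{q-1}\theta^ia_i^q$ with $a_i\in A_{\leq d}$. Hence, with $V^q:=\{x^q\mid x\in V\}$,
\begin{equation}\label{Eq:Stable}
 mV\subset\sum_jA_{\leq2d}\,\omega_j^q\subset V^q+\theta V^q+\cdots+\theta^{q-1}V^q.
\end{equation}

Take $P_0:=\rho$. Given $P_n$, use \eqref{Eq:Stable} coefficient by coefficient to write
\[
 P_nM=\sum_{i=0}^{q-1}\theta^iR_i^{(1)},\qquad R_i\in V[t]^\ell,\quad\deg R_i<q^n+e(n+1).
\]
Put $P_{n+1}:=\sum_{i=0}^{q-1}t^{iq^n}R_i\in V[t]^\ell$. Its degree is less than $q^{n+1}+e(n+1)$, and
\[
 P_{n+1}^{(n+1)}(\theta)=\sum_{i=0}^{q-1}\theta^{iq^n}R_i^{(n+1)}(\theta)
 =(P_nM)^{(n)}(\theta)\in k^\times\rho_{n+1}.\qedhere
\]
\end{proof}

The next lemma is (b). The point is that the constant does not depend on $n$.

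\begin{lemma}\label{Lem:Norm}
Let $E/k_v$ be finite and separable. There is $c>0$ such that, for all $n\geq0$ and all $H\in E[t]$ with $\deg H<q^n$,
\[
 c\,\|H\|\leq|H(\theta_n)|\leq c^{-1}\|H\|.
\]
\end{lemma}

\begin{proof}
The upper bound holds as soon as $c^{-1}\geq\max\{1,|\theta|\}$.

For the lower bound, note that $\theta$ is not a $p$-th power in $k_v$. Otherwise every element of $k$ would be one, including a uniformizer. By separability $\theta$ is not a $p$-th power in $E$ either, so $\theta_1$ has degree $q$ over $E$. The equivalence of norms on $E(\theta_1)$ gives $0<c_1\leq1$ such that
\[
 \Big|\sum_{i=0}^{q-1}x_i\theta_1^i\Big|\geq c_1\max_i|x_i|\qquad(x_i\in E).
\]
For $n\geq1$, write $H=\sum_{i=0}^{q-1}t^iH_i(t^q)$ with $\deg H_i<q^{n-1}$. Then $H(\theta_n)^{q^{n-1}}=\sum_ix_i\theta_1^i$, where $x_i:=H_i(\theta_{n-1})^{q^{n-1}}$ lies in $E$ by \eqref{Eq:Twist}. Therefore
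\[
 |H(\theta_n)|\geq c_1^{1/q^{n-1}}\max_i|H_i(\theta_{n-1})|.
\]
Since $\|H\|=\max_i\|H_i\|$, induction from the trivial case $n=0$ yields
\[
 |H(\theta_n)|\geq c_1^{1+1/q+\cdots+1/q^{n-1}}\|H\|\geq c_1^2\|H\|.\qedhere
\]
\end{proof}

Combining this with (c), we find that one zero can force a functional relation.

\begin{lemma}\label{Lem:Zero}
Let $\psi$ be admissible over a finite separable extension $E$ of $k_v$, and let $W\subset E$ be a finite $\Fq$-subspace. There is an integer $C\geq1$ such that, for all $n\geq0$ and $P\in W[t]^\ell$,
\[
 \deg P<q^n-C\ \text{ and }\ P(\theta_n)\psi(\theta_n)=0\quad\Longrightarrow\quad P\psi=0.
\]
\end{lemma}

\begin{proof}
All the elements $P\psi$ lie in one finite-dimensional $\Fq(t)$-subspace of $\HH$, spanned by the products of elements of $W$ with entries of $\psi$. The Gauss norm is trivial on $\Fq(t)$, so nonzero elements with distinct norms are linearly independent over $\Fq(t)$. Thus $\|P\psi\|$ takes only finitely many values, and there is $\mu>0$ such that $\|P\psi\|<\mu$ implies $P\psi=0$.

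Let $c\leq1$ be as in Lemma~\ref{Lem:Norm}, put $\beta:=\max_{x\in W}|x|$, and fix $\varepsilon>0$ with $\beta\varepsilon<c^2\mu$. Choose a partial sum $\phi$ of $\psi$ such that
\[
 \|\phi-\psi\|\leq\varepsilon\qquad\text{and}\qquad
 |\phi(\theta_n)-\psi(\theta_n)|\leq\varepsilon\quad\text{for all }n.
\]
Let $D\in E[t]$ be a common denominator of the entries of $\phi$, scaled so that $\|D\|=1$. Put $C:=\max\{1,\deg D,\deg(D\phi)\}$.

Let $P$ and $n$ satisfy the hypotheses. Then $DP\phi$ and the entries of $DP$ are polynomials over $E$ of degree less than $q^n$. Applying Lemma~\ref{Lem:Norm} to each of them gives
\[
 c\,\|P\phi\|=c\,\|DP\phi\|\leq|(DP\phi)(\theta_n)|
 =\big|(DP)(\theta_n)\big(\phi(\theta_n)-\psi(\theta_n)\big)\big|\leq c^{-1}\beta\varepsilon.
\]
So $\|P\phi\|<\mu$. Also $\|P(\psi-\phi)\|\leq\beta\varepsilon<\mu$. Hence $\|P\psi\|<\mu$, and $P\psi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:Lift}}
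\emph{The separable case.} Suppose that $\rho$ and $M$ are defined over a finite separable extension $K$ of $k$, and that $\psi$ is admissible over a finite separable extension $E$ of $k_v$. We may assume $K\subset E$. Take $e$, $V$ and $P_n$ from Lemma~\ref{Lem:Finite}. Put $W:=V+\theta V$, take $C$ from Lemma~\ref{Lem:Zero}, and put $J:=\ell C\dim_{\Fq}W$. Let $n$ be so large that $q^n\geq en+J+C$.

For $h\in\Fq[t]$ of degree at most $J$ we have $\deg(hP_n)<2q^n$. Write
\[
 hP_n=R'+t^{q^n}R'',\qquad R',R''\in V[t]^\ell\text{ of degree less than }q^n,
\]
and put $R_h:=R'+\theta R''\in W[t]^\ell$. The coefficients of $t^{q^n-C},\dots,t^{q^n-1}$ in $R_h$ depend $\Fq$-linearly on $h$, and together they lie in a space of dimension $J$. As $h$ ranges over a space of dimension $J+1$, there is $h\neq0$ with $\deg R_h<q^n-C$.

Since $\theta_n^{q^n}=\theta$, we have $R_h(\theta_n)=h(\theta_n)P_n(\theta_n)$. By \eqref{Eq:Twist} it follows that $R_h^{(n)}(\theta)=\lambda\rho_n$ for some $\lambda\in k^\times$, and that
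\[
 \big(R_h(\theta_n)\psi(\theta_n)\big)^{q^n}=\lambda\rho_n\psi^{(n)}(\theta)=0.
\]
Lemma~\ref{Lem:Zero} gives $R_h\psi=0$, so $P:=\lambda^{-1/q^n}R_h$ is as required.

\emph{The general case.} For $a$ large, $M^{(a)}$ is defined over a finite separable extension of $k$, and $\psi^{(a)}$ is admissible over a finite separable extension $E$ of $k_v$. The triple $(\psi^{(a)},M^{(a)},\rho_a)$ satisfies the hypothesis of the theorem. If $P$ works for this triple and $n$, then $P^{(-a)}$ works for $(\psi,M,\rho)$ and $n+a$. So we may assume $a=0$.

It remains to deal with $\rho$. The field $\ok$ is generated by the $\theta_b$, $b\geq0$, over the separable closure of $k$. Hence $\rho=\sum_{0\leq i<q^b}\theta_b^i\,\rho^{[i]}$ for some $b$ and some vectors $\rho^{[i]}$ with entries separable over $k$. Enlarge $E$ by adjoining these entries and the coefficients of $M$; it remains separable over $k_v$. Define $\rho_n^{[i]}$ from $\rho^{[i]}$ by \eqref{Eq:Rho}. Then
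\[
 0=\rho_n\psi^{(n)}(\theta)=\sum_{0\leq i<q^b}\theta_b^i\cdot\rho^{[i]}_n\psi^{(n)}(\theta),
 \qquad\rho^{[i]}_n\psi^{(n)}(\theta)\in E.
\]
By Lemma~\ref{Lem:Norm}, every $\rho^{[i]}_n\psi^{(n)}(\theta)$ is zero. For $n$ large the separable case gives a vector $P^{[i]}$ for each $\rho^{[i]}$, and we take $P:=\sum_i\theta_{b+n}^i\,P^{[i]}$. \qed

\section{Main results and applications}

\subsection{Carlitz multiple polylogarithms}\label{Sec:CMPL}
Let $v$ be a finite place. By a \emph{pair} we mean $x=(\fs,\bu)$, with $\fs$ an index and $\bu$ as in \eqref{Eq:Domain}. We put $\wt(x):=\wt(\fs)$ and $Z_x:=\Li_\fs(\bu)_v$. We also allow the empty pair, with $\wt(\varnothing):=0$ and $Z_\varnothing:=1$. For $x\neq\varnothing$, let $x'$ be the pair obtained by deleting $s_r$ and $u_r$.

\begin{definition}
Put $\LL_i:=\prod_{j=1}^i(t-\theta^{q^j})$ for $i\geq0$. For a nonempty pair $x$, define
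\[
 F_x:=\sum_{i_1>\cdots>i_r\geq0}\frac{u_1^{q^{i_1}}\cdots u_r^{q^{i_r}}}{\LL_{i_1}^{s_1}\cdots\LL_{i_r}^{s_r}},
\]
with the terms grouped according to $i_1$. Let $F_{x,I}$ be the partial sum over $i_1\leq I$. Put $F_\varnothing=F_{\varnothing,I}:=1$.
\end{definition}

\begin{proposition}\label{Prop:Series}
The series $F_x$ is admissible and $F_x(\theta)=Z_x$. For $x\neq\varnothing$ we have, term by term,
\begin{equation}\label{Eq:Difference}
 F_x=\frac{F_x^{(1)}}{(t-\theta^q)^{\wt(x)}}+\frac{u_rF_{x'}^{(1)}}{(t-\theta^q)^{\wt(x')}}.
\end{equation}
\end{proposition}

\begin{proof}
For $j\geq1$ and $n\geq0$, the polynomial $\theta-\theta^{q^{n+j}}$ is squarefree. Hence $|\theta_n-\theta^{q^j}|=|\theta-\theta^{q^{n+j}}|^{1/q^n}\geq q_v^{-1}$. Together with $|\theta|\leq1$, this gives
\begin{equation}\label{Eq:L}
 \|\LL_i\|=1\qquad\text{and}\qquad|\LL_i(\theta_n)|\geq q_v^{-i}.
\end{equation}
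So a term of $F_x$ with $i_1=i$ has Gauss norm at most $|u_1|^{q^i}$, and has absolute value at most $|u_1|^{q^i}q_v^{i\wt(x)}$ at every $\theta_n$. Both bounds tend to $0$, so $F_x$ is admissible over $k_v(u_1,\dots,u_r)$. Since $\LL_i(\theta)=L_i$, we have $F_x(\theta)=Z_x$. Finally, $\LL_{i+1}=(t-\theta^q)\LL_i^{(1)}$. Thus the terms with $i_r\geq1$ give the first summand of \eqref{Eq:Difference}, and those with $i_r=0$ give the second.
\end{proof}

The next proposition separates the weights and descends to $k$ in one step.

\begin{proposition}\label{Prop:Top}
Let $w\geq1$, let $S$ be a finite set of pairs of weight at most $w$, and let $S_w\subset S$ consist of those of weight $w$. Suppose that $\sum_{x\in S}P_xF_x=0$ in $\HH$, with $P_x\in\ok[t]$. Write $P_x=\sum_{j=1}^m\alpha_jp_{jx}$, where $p_{jx}\in\Fq[t]$ and $\alpha_1,\dots,\alpha_m\in\ok$ are linearly independent over $\Fq$. Then
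\[
 y_j:=\sum_{x\in S_w}p_{jx}(\theta)Z_x=0\qquad\text{for }1\leq j\leq m.
\]
\end{proposition}

\begin{proof}
Fix $N\geq1$. For $I\geq N$, consider the polynomial
\[
 H_I:=\LL_I^w\sum_{x\in S}P_xF_{x,I}=\LL_I^w\sum_{x\in S}P_x(F_{x,I}-F_x).
\]
By the estimates in the last proof, $\|H_I\|=O(\delta^{q^I})$ as $I\to\infty$, for some $0<\delta<1$.

We evaluate $H_I$ at $t=\theta^{q^N}$. The terms of $\LL_I^wF_{x,I}$ are the polynomials
\[
 \LL_I^{w-\wt(x)}\prod_{\nu=1}^ru_\nu^{q^{i_\nu}}(\LL_I/\LL_{i_\nu})^{s_\nu}.
\]
At $t=\theta^{q^N}$, the polynomial $\LL_I/\LL_i$ vanishes if $i<N$, and takes the value $(L_{I-N}/L_{i-N})^{q^N}$ if $N\leq i\leq I$. In particular $\LL_I$ vanishes there. So only the terms with $\wt(x)=w$ and $i_r\geq N$ survive, and
\[
 \sum_{x\in S_w}P_x(\theta^{q^N})\,F_{x,I-N}(\theta)^{q^N}=L_{I-N}^{-wq^N}H_I(\theta^{q^N}).
\]
By \eqref{Eq:L} and $|\theta|\leq1$, the right side has absolute value $O(q_v^{wq^NI}\delta^{q^I})$. Letting $I\to\infty$, we obtain
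\[
 0=\sum_{x\in S_w}P_x(\theta^{q^N})Z_x^{q^N}=\sum_{j=1}^m\alpha_jy_j^{q^N}.
\]
Hence $\sum_j\alpha_j^{1/q^N}y_j=0$ for $N=1,\dots,m$. Up to sign, the determinant of this system is the Moore determinant of $\alpha_1^{1/q^m},\dots,\alpha_m^{1/q^m}$. It is nonzero because these elements are linearly independent over $\Fq$ \cite[Sec.~1.3]{Gos96}. Thus every $y_j$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:CMPL}]
We claim that every relation
\[
 \sum_{x\in S}\rho(x)Z_x=0\qquad(S\text{ a finite set of pairs},\ \rho(x)\in\ok)
\]
is a $\ok$-linear combination of relations that have coefficients in $k$ and involve a single weight. We use induction on the largest weight $w$ occurring in $S$. The case $w=0$ is trivial, so let $w\geq1$.

After adding pairs with coefficient zero, we may assume that $S$ is stable under $x\mapsto x'$. Form the row $\rho:=(\rho(x))_{x\in S}$ and the admissible column $\psi:=(F_x)_{x\in S}$. By \eqref{Eq:Difference} we have $(t-\theta^q)^w\psi=M\psi^{(1)}$, where the nonzero entries of $M$ are the polynomials
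\[
 M_{x,x}=(t-\theta^q)^{w-\wt(x)}\qquad\text{and, for }x\neq\varnothing,\qquad
 M_{x,x'}=u_r(t-\theta^q)^{w-\wt(x')}.
\]
This identity holds term by term, so we may evaluate it at $\theta_n$. Raising the result to the power $q^n$ gives
\[
 (\theta-\theta^{q^{n+1}})^w\,\psi^{(n)}(\theta)=M^{(n)}(\theta)\,\psi^{(n+1)}(\theta).
\]
As $\rho\psi(\theta)=0$, the vectors \eqref{Eq:Rho} satisfy $\rho_n\psi^{(n)}(\theta)=0$ for all $n$. Theorem~\ref{Thm:Lift} provides $n$ and $P=(P_x)_{x\in S}$ with $P\psi=0$ and $P^{(n)}(\theta)=\rho_n$.

A pair of weight $w$ is not of the form $x'$ with $x\in S$. So the columns of $M$ indexed by $S_w$ are those of the identity matrix, and $\rho_n$ agrees with $\rho$ on $S_w$. In the notation of Proposition~\ref{Prop:Top}, this says that
\[
 \rho(x)=P_x^{(n)}(\theta)=\sum_{j=1}^m\alpha_j^{q^n}p_{jx}(\theta)\qquad(x\in S_w).
\]
By that proposition, each $(p_{jx}(\theta))_{x\in S_w}$ is a $k$-linear relation among values of weight $w$. Subtracting this combination of them from $\rho$ leaves a relation in weights less than $w$. The claim follows by induction.

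The claim shows that the sum $\ok+\sum_{w\geq1}\overline{\cL}_{v,w}$ is direct, and that $\ok\otimes_k\cL_v$ maps bijectively onto it. It remains to recall the stuffle product \cite[Sec.~5.2]{Cha14}. Multiply two series \eqref{Eq:CMPL}, and split the sum according to the relative order of all the summation indices. Each piece is a CMPL, in which two equal indices merge $(s,u)$ and $(\tilde s,\tilde u)$ into $(s+\tilde s,u\tilde u)$. Its first argument is $u_1$, $\tilde u_1$ or $u_1\tilde u_1$, so \eqref{Eq:Domain} still holds. Hence $\cL_{v,w_1}\cL_{v,w_2}\subset\cL_{v,w_1+w_2}$. The direct sum is therefore a graded $\ok$-algebra, and it equals $\overline{\cL}_v$.
\end{proof}

\subsection{Multiple zeta values}
We pass to multiple zeta values as Chen does in \cite[Sec.~3.3]{Che23b}. Let $\Li^\star_\fs$ be the series \eqref{Eq:CMPL} summed over $i_1\geq\cdots\geq i_r\geq0$. We use two published facts, both valid at every finite place.
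\begin{enumerate}
\item[(i)] A $v$-adic multiple zeta value of weight $w$ is a $k$-linear combination of values $\Li^\star_\fs(\bu)_v$ with $\wt(\fs)=w$ and $\bu$ as in \eqref{Eq:Domain} \cite[Cor.~3.2.11]{Che23a}.
\item[(ii)] $\cZ_{v,w_1}\cZ_{v,w_2}\subset\cZ_{v,w_1+w_2}$ for $w_1,w_2\geq1$ \cite[Thm.~1.2.3]{CCM22}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Thm:MZV}]
Splitting the series $\Li^\star_\fs(\bu)_v$ according to which summation indices coincide shows that it lies in $\cL_{v,\wt(\fs)}$. So $\cZ_{v,w}\subset\cL_{v,w}$ by (i). By Theorem~\ref{Thm:CMPL}, the sum $\ok+\sum_{w\geq1}\overline{\cZ}_{v,w}$ is direct and $\ok\otimes_k\cZ_v$ maps bijectively onto it. By (ii), this sum is a graded algebra and equals $\overline{\cZ}_v$.
\end{proof}

\subsection{ABP criterion}
We have not used the ABP criterion, but it follows quickly from Theorem~\ref{Thm:Lift}. For $v=\infty$ the statement below contains \cite[Thm.~3.1.1]{ABP04} and its refinement \cite[Thm.~1.2(1)]{Cha09}. For finite $v$ it contains \cite[Thm.~2.2.2]{Che23b}.

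\begin{corollary}
Let $v$ be any place of $k$. Let $\psi$ be a column of $\ell$ entire power series with coefficients in a finite extension of $k_v$, such that $\psi^{(-1)}=\Phi\psi$ with $\Phi\in\Mat_\ell(\ok[t])$. Let $\gamma\in\ok\setminus\overline{\mathbb{F}}_q$ satisfy $\det\Phi(\gamma^{1/q^i})\neq0$ for all $i\geq1$. Then every $\rho\in\Mat_{1\times\ell}(\ok)$ with $\rho\psi(\gamma)=0$ equals $Q(\gamma)$ for some $Q\in\ok[t]^\ell$ with $Q\psi=0$.
\end{corollary}

\begin{proof}
The field $\Fq(\gamma)$ is a rational function field with algebraic closure $\ok$, and $k_v(\gamma)$ is finite over its completion for $|\cdot|$. So Section 2 applies with $\gamma$ in the role of $\theta$. The points $\gamma^{1/q^n}$ are bounded, so the power series $\psi$ is admissible.

Put $M:=\Phi^{(1)}$ and $M_n:=\Phi^{(1)}\cdots\Phi^{(n)}$. Then $\psi=M_n\psi^{(n)}$ and $\rho_n=\rho M_n(\gamma)$, so $\rho_n\psi^{(n)}(\gamma)=0$ for all $n$. Theorem~\ref{Thm:Lift} gives $n$ and $P$ with $P\psi=0$ and $P^{(n)}(\gamma)=\rho M_n(\gamma)$. The first equality is also an identity of power series, since the norm in $\HH$ of an entire series is the largest absolute value of its coefficients. The hypothesis on $\Phi$ gives $\det M_n(\gamma)\neq0$. Let $\adj(M_n)$ be the adjugate matrix, and put
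\[
 Q:=\frac{P^{(n)}\adj(M_n)}{\det M_n(\gamma)}.
\]
Then $Q(\gamma)=\rho$, and $Q\psi=QM_n\psi^{(n)}$ is a multiple of $(P\psi)^{(n)}=0$.
\end{proof}

\begin{thebibliography}{CKMR80}

\bibitem[AE26]{AE26}
Adam and Estienne, preprint in French, viXra, 2026; cited from \cite[Rem.~1.5]{Tsu26}.

\bibitem[All90]{All90}
J.-P. Allouche, \textit{Sur la transcendance de la s\'erie formelle $\Pi$}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), no.~1, 103--117.

\bibitem[ABP04]{ABP04}
G. W. Anderson, W. D. Brownawell and M. A. Papanikolas, \textit{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), no.~1, 237--313.

\bibitem[Ber93]{Ber93}
V. Berth\'e, \textit{Fonction $\zeta$ de Carlitz et automates}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993), no.~1, 53--77.

\bibitem[Cha09]{Cha09}
C.-Y. Chang, \textit{A note on a refined version of Anderson--Brownawell--Papanikolas criterion}, J. Number Theory \textbf{129} (2009), 729--738.

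\bibitem[Cha14]{Cha14}
C.-Y. Chang, \textit{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[CCM22]{CCM22}
C.-Y. Chang, Y.-T. Chen and Y. Mishiba, \textit{Algebra structure of multiple zeta values in positive characteristic}, Camb. J. Math. \textbf{10} (2022), no.~4, 743--783.

\bibitem[CM21]{CM21}
C.-Y. Chang and Y. Mishiba, \textit{On a conjecture of Furusho over function fields}, Invent. Math. \textbf{223} (2021), 49--102.

\bibitem[Che23a]{Che23a}
Y.-T. Chen, \textit{Integrality of $v$-adic multiple zeta values}, Publ. Res. Inst. Math. Sci. \textbf{59} (2023), no.~1, 123--151.

\bibitem[Che23b]{Che23b}
Y.-T. Chen, \textit{A $v$-adic variant of Anderson--Brownawell--Papanikolas linear independence criterion and its application}, arXiv:2308.05825.

\bibitem[Chr79]{Chr79}
G. Christol, \textit{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

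\bibitem[CKMR80]{CKMR80}
G. Christol, T. Kamae, M. Mend\`es France and G. Rauzy, \textit{Suites alg\'ebriques, automates et substitutions}, Bull. Soc. Math. France \textbf{108} (1980), 401--419.

\bibitem[Gon97]{Gon97}
A. B. Goncharov, \textit{The double logarithm and Manin's complex for modular curves}, Math. Res. Lett. \textbf{4} (1997), 617--636.

\bibitem[Gos96]{Gos96}
D. Goss, \textit{Basic structures of function field arithmetic}, Springer-Verlag, Berlin, 1996.

\bibitem[Mat26]{Mat26}
D. Matsuzuki, \textit{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem[Pap08]{Pap08}
M. A. Papanikolas, \textit{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), no.~1, 123--174.

\bibitem[Tsu26]{Tsu26}
H.-C. Tsui, \textit{Graded structures of $v$-adic Carlitz multiple polylogarithms and $v$-adic multiple zeta values}, arXiv:2610.25063.

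\bibitem[Yam10]{Yam10}
G. Yamashita, \textit{Bounds for the dimensions of $p$-adic multiple $L$-value spaces}, Doc. Math. (2010), Extra vol.: Andrei A. Suslin sixtieth birthday, 687--723.

\end{thebibliography}

\end{document}
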